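\documentclass[a4paper, reqno]{amsart}

\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Growth problems in matrix monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic polynomial time algorithm that decides whether a finite set of integer matrices has joint spectral radius at most one, that is, whether its products grow polynomially or exponentially. This removes the nonnegativity assumption from a theorem of Jungers, Protasov and Blondel; for entries of both signs the best available upper bound was {\bf PSPACE}. The same algorithm decides finiteness of completely reducible monoids of rational matrices and computes the minimum rank in any finite monoid of rational matrices. The proof attaches a group of loops to a product of small rank and uses cubic equations to show that polynomially many loops control all the others. As an application, we prove that integer weighted tree automata grow either polynomially or exponentially, and that telling the two cases apart is equivalent to identity testing for arithmetic circuits.
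\end{abstract}

\maketitle

\section{Introduction}

\subparagraph*{\bf Growth problems for matrix products.}
Let $\Sigma$ be a finite alphabet and $\mu : \Sigma^* \to \Q^{n \times n}$ a monoid morphism. As an input, $\mu$ is given by the matrices $\mu(a)$ for $a \in \Sigma$, with entries in binary. Both $n$ and $\Sigma$ belong to the input. The {\em joint spectral radius}
$$
\rho(\mu) = \lim_{t \to \infty} \, \max_{|w| = t} \|\mu(w)\|^{1/t}
$$
is the largest exponential rate at which products of these matrices can grow. It is hard to compute. For rational matrices the inequality $\rho(\mu) \le 1$ is undecidable \cite{BT00}, and for integer matrices it is {\bf NP}-hard to approximate $\rho(\mu)$ \cite{TB97}. Integer matrices obey a dichotomy that goes back to Sch\"utzenberger \cite{Sch62}, see also \cite{BCH16,BR11}: either $\|\mu(w)\|$ is bounded by a polynomial in $|w|$, or $\rho(\mu) > 1$. Our main concern is the complexity of deciding which case holds.

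\begin{problem}[growth problem for integer matrices]\label{prob-growth}~\\
Input: a morphism $\mu : \Sigma^* \to \Z^{n \times n}$.\\
Question: Does $\rho(\mu) \le 1$ hold?
\end{problem}

Jungers, Protasov and Blondel \cite{JPB08} solved this problem in polynomial time for matrices with nonnegative entries; see also the work of Weber and Seidl on ambiguity \cite{WS91}. These algorithms look for two cycles with the same label in a graph. They do not apply when entries have both signs, because the contributions of different paths may then cancel. To our knowledge, the complexity of Problem~\ref{prob-growth} has remained open.

\bigskip

\subparagraph*{\bf Finiteness and minimum rank.}
Two other problems are closely tied to Problem~\ref{prob-growth}.

\begin{problem}[finiteness problem]\label{prob-finite}~\\
Input: a morphism $\mu : \Sigma^* \to \Q^{n \times n}$.\\
Question: Is the monoid $\mu(\Sigma^*)$ finite?
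\end{problem}

Finiteness was shown to be decidable by Jacob \cite{Jac77} and by Mandel and Simon \cite{MS77}. For invertible matrices it is in {\bf P} \cite{BBR93}. The best general bound is {\bf PSPACE}, due to Ait El Manssour, Guttenberg, Lhote, Shirmohammadi and Worrell \cite{AGLSW26}, who ask whether it can be improved. Problem~\ref{prob-growth} reduces to the finiteness problem for {\em completely reducible} monoids, i.e., those for which $\Q^n$ is a direct sum of minimal invariant subspaces. So \cite{AGLSW26} also puts Problem~\ref{prob-growth} in {\bf PSPACE}.

\begin{problem}[minimum rank problem]\label{prob-rank}~\\
Input: a morphism $\mu : \Sigma^* \to \Q^{n \times n}$.\\
Output: the least rank of a matrix in $\mu(\Sigma^*)$.
\end{problem}

This includes the mortality problem and is therefore unsolvable in general \cite{Pat70}. It can be solved in polynomial time if every matrix of the monoid has entries in $\{0,1\}$, see \cite{KR25}.

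\bigskip

\subparagraph*{\bf Main results.}
We call a matrix monoid {\em tame} if every eigenvalue of each of its elements is zero or a root of unity.

\begin{theorem}\label{thm-tame}
Given a morphism $\mu : \Sigma^* \to \Q^{n \times n}$, one can decide in deterministic polynomial time whether $\mu(\Sigma^*)$ is tame.
\end{theorem}

This settles Problem~\ref{prob-growth}. In the next statement, a {\em $\Z$-weighted automaton} consists of a morphism $\mu : \Sigma^* \to \Z^{n \times n}$, an integer row vector $\alpha$ and an integer column vector $\beta$. It computes the function $w \mapsto \alpha \mu(w) \beta$.

\begin{corollary}\label{cor-main}
The following problems belong to {\bf P}:
\begin{enumerate}[(i)]
\item the growth problem for integer matrices,
\item the finiteness problem for completely reducible (in particular, irreducible) monoids,
\item the question whether the function computed by a $\Z$-weighted automaton is bounded in absolute value by a polynomial in the length of the word.
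\end{enumerate}
\end{corollary}

The polynomially bounded functions in (iii) are the $\Z$-polyregular functions of \cite{CDL23}. Our next result applies to all finite monoids of rational matrices, and to all sets of integer matrices with joint spectral radius at most one.

\begin{theorem}\label{thm-rank}
For tame monoids, the minimum rank problem can be solved in polynomial time. In the same time one can compute a straight-line program for a word of minimum rank.
\end{theorem}

Behind these algorithms is a structural fact, which does not need finite generation.

\begin{theorem}\label{thm-cubic}
Let $N \subseteq M \subseteq \Q^{n \times n}$ be matrix monoids such that all elements of $M$ have integer trace. Assume that every polynomial of degree at most three that vanishes on $N$ also vanishes on $M$. If $N$ is tame, then so is $M$.
\end{theorem}

The example $N = \{-1,0,1\}$, $M = \Z$ shows that three cannot be replaced by two.

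\begin{remark}
We do not settle Problem~\ref{prob-finite} for all monoids. What remains is to separate bounded from unbounded growth in tame monoids that are not completely reducible. There, {\bf PSPACE} is still the best bound we know.
\end{remark}

\bigskip

\subparagraph*{\bf Application to context-free growth problems.}
Theorem~\ref{thm-cubic} lets us pass from words to trees. Weighted tree automata are defined in Section~\ref{sec-trees}. By ACIT we mean the problem whether a circuit with gates $+,-,\times$ and inputs $0,1$ evaluates to the integer zero. It belongs to {\bf coRP} \cite{Sch79}.

\begin{theorem}\label{thm-trees}
The function computed by a $\Z$-weighted tree automaton grows either polynomially or exponentially in the size of the tree. Deciding which case holds is equivalent to {\em ACIT} under polynomial time Turing reductions. In particular, this problem is in {\bf BPP}.
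\end{theorem}

\begin{corollary}\label{cor-cfg}
The following problem is in {\bf BPP}:

\medskip
\noindent
Input: a context-free grammar $\mathcal{G}$ over $\Sigma$ and a morphism $\mu : \Sigma^* \to \Z^{n \times n}$.\\
Question: Is $\|\mu(w)\|$ bounded by a polynomial in $|w|$ for $w \in L(\mathcal{G})$?
\end{corollary}

For tree automata with weights in $\mathbb{N}$, the two cases can be told apart in polynomial time \cite{GLN25}. For rational weights it is undecidable whether the growth rate is one \cite{Ros22}. For integer weights we are not aware of an earlier decision procedure. Table~\ref{table} compares the old and new bounds.

\begin{table}[t]
\begin{center}
\begin{tabular}{r|c|c|}
 & earlier bound & this paper \\ \hline
$\rho(\mu) \le 1$, integer matrices & {\bf PSPACE} & {\bf P} \\ \hline
finiteness, completely reducible monoids & {\bf PSPACE} & {\bf P} \\ \hline
minimum rank, finite monoids & {\bf PSPACE} & {\bf P} \\ \hline
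polynomial growth, $\Z$-weighted tree automata & -- & equivalent to ACIT \\ \hline
\end{tabular}
\end{center}
\caption{\label{table} Complexity for entries of both signs. The earlier bounds follow from \cite{AGLSW26}.}
\end{table}

\bigskip

\subparagraph*{\bf Related work.}
Our loop groups resemble those used by Lohrey, Rosowski and Zetzsche \cite{LRZ22} for context-free membership in finite groups. They observe that the loops $A \Rightarrow^* uAv$ at a nonterminal form a group. A few loops therefore represent all of them, and Lagrange's theorem bounds the number of rounds in which such a group can grow. In our setting, a product $z$ of small rank corresponds to the nonterminal and the products $zxz$ to its loops. Two difficulties arise here: loops can be singular, and the representative loops must be computed, whereas in \cite{LRZ22} they are guessed. Lemma~\ref{lem-main} resolves both. The Lagrange argument appears in Step~2 of our algorithm, and the loops of a grammar return in Section~\ref{sec-trees}.

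The closest earlier result for entries of both signs is due to Protasov and Voynov \cite{PV17}. Using Kronecker powers, they recognize in polynomial time the irreducible semigroups in which every matrix has spectral radius one. For integer matrices, these are the finite irreducible semigroups without the zero matrix. Their criterion does not decide finiteness once a zero product exists, as already happens for partial deterministic automata.

Several of our tools are classical. Trace coordinates go back to Burnside and Sch\"utzenberger, see \cite[Chapter~9]{BR11}. They are used to bound bit sizes in \cite{AGLSW26}, which also contains a polynomial time integrality test that could replace our Step~2. The group at an element of least nonzero rank comes from Rees theory; it underlies the recent cardinality bounds in \cite{KR26,Ste26}, which use an analogue of Lemma~\ref{lem-transfer}. Invariant quadratic forms are the basis of the finiteness test for groups \cite{BBR93}. Mortality for nonnegative integer matrices with $\rho(\mu) \le 1$ is treated in \cite{KM21}, and the connection between weighted tree automata and ACIT comes from \cite{MW15}.

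\section{Preliminaries}\label{sec-prel}

\subparagraph*{\bf Matrix monoids and their algebras.}
A {\em matrix monoid} is a subset $M \subseteq \Q^{n \times n}$ that contains the identity matrix and is closed under multiplication. Matrices act on column vectors. All vector spaces have finite dimension, so boundedness does not depend on the choice of a norm.

Let $A = \spn(M)$ and
$$
R = \{ x \in A \mid \tr(xy) = 0 \text{ for all } y \in A \}.
$$
By the theorems of Dickson and Wedderburn, $R$ is the largest nilpotent ideal of $A$, and $A/R$ is a direct product of simple algebras $B_1, \ldots, B_s$. Being nilpotent, $R$ acts as zero on every composition factor of the $A$-module $\Q^n$. In particular, $R = 0$ if $M$ is completely reducible.

For $x \in A$ let $\pi_i(x)$ be the matrix of left multiplication by $x$ on $B_i$, in some fixed basis. We call $\pi_1, \ldots, \pi_s$ the {\em components} of $M$. They are linear and multiplicative, and their kernels intersect in $R$. The matrix monoid $\pi_i(M)$ spans a simple algebra isomorphic to $B_i$.

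Choose $b_1, \ldots, b_k \in M$ whose classes form a basis of $A/R$, and define the {\em trace coordinates} of $x \in A$ by
$$
\theta(x) = (\tr(x b_1), \ldots, \tr(x b_k)) \in \Q^k .
$$
The kernel of $\theta$ is $R$. Hence $\theta$ induces a linear isomorphism $A/R \to \Q^k$.

\bigskip

\subparagraph*{\bf Tame monoids.}
The next two lemmas are known, see \cite{BCH16,BR11,Sch62}. We include the short proofs.

\begin{lemma}\label{lem-tame}
For a matrix monoid $M \subseteq \Q^{n \times n}$ the following are equivalent:
\begin{enumerate}[(a)]
\item $M$ is tame,
\item $\tr(M) \subseteq \{-n, \ldots, n\}$,
\item $\theta(M) \subseteq \Z^k$ and every $\pi_i(M)$ is bounded,
\item the image of $M$ in $A/R$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (a), every trace is a rational algebraic integer of absolute value at most $n$, which gives (b). Under (b), $\theta(M)$ is a finite subset of $\Z^k$. Then every $\pi_i(M)$ is finite and (c) holds. Assume (c). Since $(\pi_1, \ldots, \pi_s)$ is injective on $A/R$, the set $\theta(M)$ is a bounded subset of $\Z^k$, which gives (d). Finally, assume (d) and let $x \in M$. There are $i < j$ with $x^i - x^j \in R$. This matrix is nilpotent, so $\lambda^i = \lambda^j$ for every eigenvalue $\lambda$ of $x$.
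\end{proof}

By (d), a tame monoid induces only finitely many maps on each composition factor of $\Q^n$.

We call $M$ {\em integral} if all eigenvalues of its elements are algebraic integers. The characteristic polynomials, and in particular the traces, are then integral. A monoid of integer matrices is integral, and so is the monoid that it induces on a quotient of two invariant subspaces. By Kronecker's theorem, an integral monoid that is not tame contains a matrix of spectral radius greater than one.

\begin{lemma}\label{lem-growth}
Let $M = \mu(\Sigma^*) \subseteq \Q^{n \times n}$ be integral. If $M$ is tame, then $\|\mu(w)\| = \mathcal{O}(|w|^{n-1})$ and hence $\rho(\mu) \le 1$. Otherwise $\rho(\mu) > 1$.
\end{lemma}

\begin{proof}
The second statement follows by taking powers of a matrix of spectral radius greater than one. Let $M$ be tame. In a basis adapted to a composition series, we have $\mu(a) = \delta(a) + \nu(a)$ with $\delta(a)$ block diagonal and $\nu(a)$ strictly block upper triangular. The matrices $\delta(a)$ generate a finite monoid. When we expand $\mu(w)$, all terms with $n$ or more factors $\nu(a)$ vanish. There are $\mathcal{O}(|w|^{n-1})$ other terms, and they belong to a finite set that does not depend on $w$.
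\end{proof}

\bigskip

\subparagraph*{\bf Algorithmic tools.}
Apart from linear algebra over $\Q$, we use three published algorithms.

\begin{theorem}\label{thm-tools}
The following tasks can be solved in deterministic polynomial time:
\begin{enumerate}[(i)]
\item Given a semisimple $\Q$-algebra by structure constants, compute bases of its simple factors {\em \cite{FR85}}.
\item Given invertible rational matrices, decide whether they generate a finite group {\em \cite{BBR93}}.
\item Given $v, v_1, \ldots, v_m \in \Z^k$, decide whether $v \in \Z v_1 + \cdots + \Z v_m$ {\em \cite{KB79}}.
\end{enumerate}
\end{theorem}

A {\em straight-line program} for a word is a context-free grammar with one production per nonterminal that derives exactly this word.

\section{Test sets and loop groups}\label{sec-loops}

This section contains the proof of Theorem~\ref{thm-cubic}. The algorithms in the later sections use its lemmas directly.

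\subparagraph*{Test sets.}
A subset $T$ of a matrix monoid $M \subseteq \Q^{n \times n}$ is a {\em test set} for $M$ if every polynomial of degree at most three in the $n^2$ entries that vanishes on $T$ also vanishes on $M$. A test set spans the same algebra as $M$. If $\pi$ is a linear map from $\spn(M)$ to a space of matrices, then composing with $\pi$ does not raise the degree of a polynomial. So $\pi(T)$ is a test set for $\pi(M)$ whenever the latter is a matrix monoid.

Let $1 \oplus x$ be the block diagonal matrix with blocks $1$ and $x$, and let
$$
\tau(x) = (1 \oplus x) \otimes (1 \oplus x) \otimes (1 \oplus x).
$$
Then $\tau(xy) = \tau(x)\tau(y)$. Apart from zeros, the entries of $\tau(x)$ are exactly the monomials of degree at most three in the entries of $x$. Hence $T$ is a test set for $M$ if and only if $\spn \tau(T) = \spn \tau(M)$.

\begin{lemma}\label{lem-testset}
Given $\mu : \Sigma^* \to \Q^{n \times n}$, one can compute in polynomial time a set $W \subseteq \Sigma^*$ such that $\varepsilon \in W$ and $\mu(W)$ is a test set for $\mu(\Sigma^*)$.
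\end{lemma}

\begin{proof}
We use the standard saturation procedure for weighted automata. Start with $W = \{\varepsilon\}$. As long as there are $w \in W$ and $a \in \Sigma$ with $\tau(\mu(wa)) \notin \spn \tau(\mu(W))$, add $wa$ to $W$. The dimension grows in every round. So the number and the lengths of the words stay below $(n+1)^6$, and all matrices have polynomial bit size. The final span contains the identity and is closed under right multiplication by every $\tau(\mu(a))$. It therefore contains $\tau(\mu(\Sigma^*))$.
\end{proof}

\subparagraph*{Loops.}
Let $M \subseteq \Q^{d \times d}$ be a matrix monoid and let $z \in M$ have rank $r \ge 1$. Fix a factorization $z = DC$ with $D \in \Q^{d \times r}$ and $C \in \Q^{r \times d}$. The {\em loop} of $x \in M$ at $z$ is the matrix
$$
\ell(x) = C x D \in \Q^{r \times r} .
$$
Since $C$ and $D$ have rank $r$, we get
\begin{equation}\label{eq-loops}
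\ell(x)\,\ell(y) = \ell(xzy), \qquad zxz = D\,\ell(x)\,C, \qquad \rk(zxz) = \rk \ell(x).
\end{equation}
In particular, the loops at $z$ form a semigroup $\ell(M)$.

\begin{lemma}\label{lem-transfer}
If $M$ spans a simple algebra and $\ell(M)$ is bounded, then $M$ is bounded.
\end{lemma}

\begin{proof}
The ideal generated by $z$ is the whole algebra. So the identity matrix is a finite sum $\sum_i \lambda_i \, p_i z q_i$ with $\lambda_i \in \Q$ and $p_i, q_i \in M$. Multiplying $x \in M$ on both sides by this sum gives
$$
x = \sum_{i,j} \lambda_i \lambda_j \; p_i D \; \ell(q_i x p_j) \; C q_j .
$$
Only the factors $\ell(q_i x p_j) \in \ell(M)$ depend on $x$.
\end{proof}

Let $T$ be a test set for $M$. We say that $z$ is {\em $T$-reduced} if there is no $t \in T$ with $0 < \rk(ztz) < \rk(z)$. By \eqref{eq-loops}, this means that $\ell(t)$ is zero or invertible for every $t \in T$. In this case, the {\em loop group} $G_z \le \mathrm{GL}_r(\Q)$ is the group generated by the nonzero matrices in $\ell(T)$.

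\begin{lemma}\label{lem-necessary}
If $M$ is finite and $z$ is $T$-reduced, then $G_z$ is finite.
\end{lemma}

\begin{proof}
All nonempty products of the generators of $G_z$ lie in the finite semigroup $\ell(M)$. A finite submonoid of a group is a subgroup.
\end{proof}

Being $T$-reduced is a condition on the loops in $\ell(T)$ alone, and $G_z$ need not contain the other loops. The next lemma shows that a finite loop group nevertheless controls all of them.

\begin{lemma}\label{lem-main}
Let $z$ be $T$-reduced and let $G_z$ be finite. There is a positive definite matrix $Q \in \Q^{r \times r}$ such that every $x \in M$ satisfies
\begin{equation}\label{eq-main}
\ell(x) = 0 \qquad \text{or} \qquad \ell(x)^{\mathsf{T}} Q \, \ell(x) = Q .
\end{equation}
In particular, $\ell(M)$ is bounded. If moreover $0 \notin \ell(T)$, then all matrices in $\ell(M)$ are invertible.
\end{lemma}

\begin{proof}
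Let $Q = \sum_{g \in G_z} g^{\mathsf{T}} g$. This matrix is positive definite, and $h^{\mathsf{T}} Q h = Q$ for all $h \in G_z$. Hence \eqref{eq-main} holds for $x \in T$. Now \eqref{eq-main} is equivalent to the system of equations
$$
\ell(x)_{i,j} \cdot \big( \ell(x)^{\mathsf{T}} Q \, \ell(x) - Q \big)_{i',j'} = 0 \qquad (1 \le i,j,i',j' \le r).
$$
Since $\ell$ is linear, these equations have degree at most three in the entries of $x$. They hold on the test set $T$ and therefore on $M$. The isometries of a positive definite form are a bounded set, so $\ell(M)$ is bounded.

If $0 \notin \ell(T)$, then the quadratic equations $\ell(x)^{\mathsf{T}} Q \, \ell(x) = Q$ hold on $T$ and hence on $M$. They force $\ell(x)$ to be invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cubic}.]
By assumption, $N$ is a test set for $M$. So both monoids span the same algebra and have the same components. Let $\pi$ be one of them. The monoid $T = \pi(N)$ is a test set for $\pi(M)$, and it is finite by Lemma~\ref{lem-tame}. Choose $z \in T$ of least nonzero rank. Since $ztz \in T$ for all $t \in T$, the matrix $z$ is $T$-reduced. Its loop group is finite by Lemma~\ref{lem-necessary}, applied to the monoid $T$. Lemmas~\ref{lem-main} and~\ref{lem-transfer}, applied to the monoid $\pi(M)$, show that $\pi(M)$ is bounded. Moreover, $\theta(M) \subseteq \Z^k$ because all traces are integers. Hence $M$ is tame by Lemma~\ref{lem-tame}.
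\end{proof}

\section{Tameness in polynomial time}\label{sec-algorithm}

We now turn to Theorem~\ref{thm-tame}. We first explain how it yields Corollary~\ref{cor-main}.

\begin{proof}[Proof of Corollary~\ref{cor-main}.]
Part (i) follows from Lemma~\ref{lem-growth}. In part (ii) we have $R = 0$, so finiteness is the same as tameness by Lemma~\ref{lem-tame}.

For (iii), let $f(w) = \alpha\mu(w)\beta$. We pass to the minimal automaton. Let $V$ be the span of all vectors $\mu(w)\beta$, and let $K$ consist of all $v \in V$ with $\alpha\mu(w)v = 0$ for every $w$. Take $W$ from Lemma~\ref{lem-testset}. The matrix $(f(uv))_{u,v \in W}$ has rank $m = \dim V/K$. If $m = 0$, then $f = 0$. Otherwise, select an invertible submatrix $H = (f(u_i v_j))_{1 \le i,j \le m}$. The map induced by $\mu(w)$ on $V/K$ has the matrix
$$
\bar\mu(w) = H^{-1} \cdot (f(u_i w v_j))_{1 \le i,j \le m}
$$
in the basis given by the vectors $\mu(v_j)\beta$. Conversely, $f(w)$ is a linear function of $\bar\mu(w)$. So $f$ is polynomially bounded if and only if $\bar\mu$ is. The monoid $\bar\mu(\Sigma^*)$ is integral. By Lemma~\ref{lem-growth} it suffices to test it for tameness.
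\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tame}.]
Let $M = \mu(\Sigma^*)$. We use the notation of Section~\ref{sec-prel}. The algorithm has four steps, and it accepts if none of them rejects.

\medskip
\noindent
{\em Step 1: the semisimple quotient.}
Compute $W$ by Lemma~\ref{lem-testset} and let $T = \mu(W)$. Since $T$ spans $A$, a maximal set of independent rows of the matrix $(\tr(tt'))_{t,t' \in T}$ gives elements $b_1, \ldots, b_k \in T$ that form a basis modulo $R$. We represent elements of $A/R$ by their trace coordinates. Compute the structure constants of $A/R$ in these coordinates. Then compute the components $\pi_1, \ldots, \pi_s$ by Theorem~\ref{thm-tools}(i).

\medskip
\noindent
{\em Step 2: integrality.}
Start with the set of words $X = W$ and repeat the following round. If $\theta(\mu(w)) \notin \Z^k$ for some $w \in X \cup X\Sigma$, reject. Otherwise, let $L \le \Z^k$ be the subgroup generated by $\theta(\mu(X))$. Using Theorem~\ref{thm-tools}(iii), look for a word $w \in X\Sigma$ with $\theta(\mu(w)) \notin L$. If there is one, add it to $X$. If there is none, go to Step~3.

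\medskip
\noindent
{\em Step 3: reducing the rank.}
For each component $\pi_i$, start with $x = 1 \in A/R$. As long as there is $t \in T$ with
$$
0 < \rk \pi_i(xtx) < \rk \pi_i(x),
$$
replace $x$ by $xtx$, and reject if the new element has $\theta(x) \notin \{-n, \ldots, n\}^k$. When no such $t$ is left, set $z_i = \pi_i(x)$. This is a nonzero, $\pi_i(T)$-reduced element of $\pi_i(M)$.

\medskip
\noindent
{\em Step 4: the loop groups.}
For each $i$, compute a factorization $z_i = DC$ and the nonzero loops $C\pi_i(t)D$ for $t \in T$. Using Theorem~\ref{thm-tools}(ii), reject if the group $G_{z_i}$ that they generate is infinite.

\medskip
\noindent
{\em Claim 1.} The algorithm runs in polynomial time.

\medskip
\noindent
For Step~1 this follows from Lemma~\ref{lem-testset} and Theorem~\ref{thm-tools}. In Step~2, the group $L$ contains the independent vectors $\theta(b_1), \ldots, \theta(b_k)$. So its index in $\Z^k$ is at most $\Delta = |\det (\tr(b_i b_j))_{i,j}|$, a number of polynomial bit size. By Lagrange's theorem, every new word at least halves the index. Hence at most $\log_2 \Delta$ words are added, and all words in $X$ have polynomial length.

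In Step~3 the rank starts at $\dim B_i \le n^2$ and drops in every round. Each round starts from an element whose trace coordinates lie in $\{-n, \ldots, n\}$, so the bit size does not grow from round to round. It follows that the matrices in Step~4 have polynomial bit size as well. This proves Claim~1.

\medskip
\noindent
{\em Claim 2.} The algorithm accepts if and only if $M$ is tame.

\medskip
\noindent
Let $M$ be tame. By Lemma~\ref{lem-tame} we have $\theta(M) \subseteq \{-n, \ldots, n\}^k$. Steps~2 and~3 only inspect elements of $\theta(M)$, so they do not reject. Every $\pi_i(M)$ is finite, so Step~4 does not reject by Lemma~\ref{lem-necessary}.

Conversely, assume that the algorithm accepts. At the end of Step~2, consider the additive subgroup of $A/R$ generated by the classes of $\mu(X)$. It contains $1$, and it is closed under right multiplication by every $\mu(a)$. So it contains the image of $M$, and $\theta(M) \subseteq L \subseteq \Z^k$. For each $i$, the set $\pi_i(T)$ is a test set for $\pi_i(M)$, the matrix $z_i$ is $\pi_i(T)$-reduced, and $G_{z_i}$ is finite. By Lemmas~\ref{lem-main} and~\ref{lem-transfer}, $\pi_i(M)$ is bounded. Thus condition (c) of Lemma~\ref{lem-tame} holds and $M$ is tame.
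\end{proof}

Note that the algorithm never computes the form $Q$ from Lemma~\ref{lem-main}. Only its existence is used.

\section{Minimum rank in tame monoids}\label{sec-rank}

The elements found in Step~3 also solve Problem~\ref{prob-rank}.

\begin{proof}[Proof of Theorem~\ref{thm-rank}.]
Let $M = \mu(\Sigma^*)$ be tame and run the algorithm of Section~\ref{sec-algorithm}. Each round of Step~3 replaces a word $u$ by a word $uwu$ with $w \in W$. So we obtain straight-line programs of polynomial size for words $u_i$ with $\pi_i(\mu(u_i)) = z_i$.

We first find a word $v_i$ of minimum rank in the component $\pi_i$. If there is $w \in W$ with $\pi_i(\mu(u_i w u_i)) = 0$, let $v_i = u_i w u_i$. Otherwise let $v_i = u_i$. In the second case, the last statement of Lemma~\ref{lem-main} shows that all loops at $z_i$ are invertible. Then every $x \in \pi_i(M)$ satisfies $\rk x \ge \rk \ell(x) = \rk z_i$, as required.

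Let $y = \mu(v_1 \cdots v_s)$. Since multiplication does not increase the rank, $y$ has minimum rank in every component. Let $S_1, \ldots, S_h$ be the composition factors of $\Q^n$. Each $S_j$ is a simple module over one of the simple algebras $B_i$, and as a left module $B_i$ is a direct sum of copies of $S_j$. So the rank of an element of $M$ on $S_j$ is a fixed positive multiple of its rank in the component $\pi_i$. Hence $y$ has minimum rank on every $S_j$.

The rank of $y^n$ is the number of nonzero eigenvalues of $y$, counted with multiplicity. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. For every $x \in M$ we therefore get
$$
\rk y^n \;\le\; \sum_{j=1}^h \rk(y|_{S_j}) \;\le\; \sum_{j=1}^h \rk(x|_{S_j}) \;\le\; \rk x .
$$
So $(v_1 \cdots v_s)^n$ is a word of minimum rank, and we have a straight-line program of polynomial size for it.

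To find the rank itself, compute the classes of $y, y^2, \ldots, y^n$ in $A/R$. All intermediate products have trace coordinates in $\{-n, \ldots, n\}$. Since the trace vanishes on $R$, these classes give $\tr(y), \ldots, \tr(y^n)$. Newton's identities then yield the characteristic polynomial of $y$, and with it the number of nonzero eigenvalues.
\end{proof}

\section{Application to context-free growth problems}\label{sec-trees}

It remains to prove Theorem~\ref{thm-trees} and Corollary~\ref{cor-cfg}. We consider binary trees with leaf labels from a finite set $\Gamma_0$ and inner labels from a finite set $\Gamma_2$. The size $|t|$ of a tree is its number of nodes. A {\em $\Z$-weighted tree automaton} consists of
\begin{itemize}
\item a vector $\mu(a) \in \Z^n$ for every $a \in \Gamma_0$,
\item a bilinear map $\mu_\sigma : \Q^n \times \Q^n \to \Q^n$ with integer coefficients for every $\sigma \in \Gamma_2$,
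\item an integer row vector $\gamma$.
\end{itemize}
We set $\mu(\sigma(t_1,t_2)) = \mu_\sigma(\mu(t_1), \mu(t_2))$. The automaton computes the function $f(t) = \gamma\mu(t)$. We say that $f$ {\em grows polynomially} if $|f(t)|$ is bounded by a polynomial in $|t|$. It {\em grows exponentially} if there is $\lambda > 1$ with $\max_{|t| \le m} |f(t)| \ge \lambda^m$ for all large $m$.

A {\em context} $c$ is a tree in which one leaf is a hole $\square$, and $c[t]$ is the result of plugging $t$ into the hole. By bilinearity, $c$ defines a matrix $\mu(c) \in \Z^{n \times n}$ with $\mu(c[t]) = \mu(c)\mu(t)$. These matrices form the {\em context monoid} $\mathcal{C}$. It is generated by the matrices of the {\em elementary contexts} $\sigma(\square,t)$ and $\sigma(t,\square)$, and it need not be finitely generated.

Let $V$ be the span of all vectors $\mu(t)$, and let $K$ consist of all $v \in V$ with $\gamma\mu(c)v = 0$ for every context $c$. Both spaces are $\mathcal{C}$-invariant. Since values of trees span $V$, every $\mathcal{C}$-invariant subspace $S \subseteq V$ satisfies
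\begin{equation}\label{eq-ideal}
\mu_\sigma(S,V) \subseteq S \quad \text{and} \quad \mu_\sigma(V,S) \subseteq S .
\end{equation}
So the maps $\mu_\sigma$ induce bilinear maps on $V/S$. Let $\bar{\mathcal{C}}$ be the monoid that $\mathcal{C}$ induces on $V/K$. It is integral. We assume $V \neq K$, since otherwise $f = 0$.

\subsection{Polynomial or exponential growth}

\begin{lemma}\label{lem-dichotomy}
If $\bar{\mathcal{C}}$ is tame, then $f$ grows polynomially. Otherwise $f$ grows exponentially.
\end{lemma}

\begin{proof}
Choose finitely many trees $t_j$ whose values span $V/K$, and finitely many contexts $c_i$ such that the functionals $\gamma\mu(c_i)$ span the dual of $V/K$. Then $\max_{i,j} |f(c_i[c[t_j]])|$ is a norm of the map that the context $c$ induces on $V/K$. If $\bar{\mathcal{C}}$ is not tame, some context $c$ induces a map of spectral radius greater than one. The norm of its $m$-th power grows exponentially in $m$, while the trees $c_i[c^m[t_j]]$ have size $\mathcal{O}(m)$. So $f$ grows exponentially.

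For the first statement it suffices to apply the following claim to $U = V/K$.

\medskip
\noindent
{\em Claim.} Consider vectors $\mu(a)$ and bilinear maps $\mu_\sigma$ on a rational vector space $U$ that is spanned by the values of trees. If the context monoid is tame, then $\|\mu(t)\|$ is bounded by a polynomial in $|t|$.

\medskip
\noindent
We use induction on $\dim U$, the case $U = 0$ being trivial. Let $S \subseteq U$ be a minimal nonzero subspace that is invariant under all contexts. By \eqref{eq-ideal}, the quotient $U/S$ inherits the assumptions. So the class of $\mu(t)$ in $U/S$ is polynomially bounded. By Lemma~\ref{lem-tame}, the set $F$ of all restrictions $\mu(c)|_S$ is finite.

\medskip
\noindent
{\em Case 1.} There is $\sigma$ with $\mu_\sigma(S,S) \neq 0$. For a context $c$ define the linear map
$$
\Phi_c : U \to \mathrm{End}(S), \qquad \Phi_c(u)(s) = \mu_\sigma(\mu(c)u, s).
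$$
The intersection of the kernels of all $\Phi_c$ is invariant under contexts. It does not contain $S$, as the context $c = \square$ shows. By minimality of $S$, it meets $S$ only in $0$. Hence there are finitely many contexts $d_1, \ldots, d_m$ such that the linear map
$$
u \mapsto (u + S, \Phi_{d_1}(u), \ldots, \Phi_{d_m}(u))
$$
is injective. For $u = \mu(t)$, the first entry is polynomially bounded. The other entries belong to $F$, because $\Phi_c(\mu(t)) = \mu(\sigma(c[t],\square))|_S$. So $\mu(t)$ is polynomially bounded.

\medskip
\noindent
{\em Case 2.} We have $\mu_\sigma(S,S) = 0$ for all $\sigma$. Choose a complement $P$ of $S$ in $U$ and write $\mu(t) = s(t) + p(t)$ with $s(t) \in S$ and $p(t) \in P$. Then $p(t)$ is polynomially bounded. For $t = \sigma(t_1,t_2)$ the assumption of this case gives
$$
\mu(t) = \mu_\sigma(s(t_1), \mu(t_2)) + \mu_\sigma(\mu(t_1), s(t_2)) + \mu_\sigma(p(t_1), p(t_2)).
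$$
The first two terms lie in $S$. Let $e(t)$ be the $S$-component of the third term, and let $e(a) = s(a)$ for a leaf $a$. Then $e(t)$ is polynomially bounded and
$$
s(t) = \mu(\sigma(\square,t_2))\, s(t_1) + \mu(\sigma(t_1,\square))\, s(t_2) + e(t).
$$
Unfolding this recursion gives $s(t) = \sum \mu(c)\, e(t')$, where the sum runs over the $|t|$ decompositions $t = c[t']$. Each $e(t')$ lies in $S$, where $\mu(c)$ acts by an element of $F$. So $s(t)$ is polynomially bounded. This proves the claim and the lemma.
\end{proof}

\subsection{Deciding the type of growth}

\begin{proof}[Proof of Theorem~\ref{thm-trees}.]
The dichotomy is Lemma~\ref{lem-dichotomy}. For the upper bound we decide, with an oracle for ACIT, whether $\bar{\mathcal{C}}$ is tame. Trees and contexts are stored with shared subtrees, and their values are stored as arithmetic circuits. Determinants have division-free circuits that can be built in polynomial time \cite{Ber84}. So one oracle query on a Gram determinant decides whether vectors given by circuits are linearly independent.

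\medskip
\noindent
{\em Step 1: a finitely generated test set.}
Let $\kappa(t)$ be the vector of all monomials of degree at most three in the entries of $\mu(t)$. For each $\sigma$, the vector $\kappa(\sigma(t_1,t_2))$ is a bilinear function of $\kappa(t_1)$ and $\kappa(t_2)$. Start with $X = \emptyset$. As long as possible, add to $X$ a tree $t$ with $\kappa(t) \notin \spn \kappa(X)$ that is a leaf or has the form $\sigma(t_1,t_2)$ with $t_1, t_2 \in X$. At most $(n+1)^3$ trees are added, and each needs polynomially many new gates. At the end, induction on $t$ shows that $\kappa(t) \in \spn \kappa(X)$ for every tree $t$.

Let $E$ be the set of elementary contexts $\sigma(\square,t)$ and $\sigma(t,\square)$ with $t \in X$, and let $N \subseteq \mathcal{C}$ be the monoid generated by $\mu(E)$. For fixed $\sigma$, the matrices $\tau(\mu(\sigma(\square,t)))$ and $\tau(\mu(\sigma(t,\square)))$ are linear functions of $\kappa(t)$. Hence the algebra $\spn \tau(N)$ contains $\tau(\mu(c))$ for every elementary context $c$, and therefore all of $\tau(\mathcal{C})$. So $N$ is a test set for $\mathcal{C}$, and the monoid $\bar N$ that it induces on $V/K$ is a test set for $\bar{\mathcal{C}}$. By Theorem~\ref{thm-cubic}, $\bar{\mathcal{C}}$ is tame if and only if $\bar N$ is tame.

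\medskip
\noindent
{\em Step 2: traces on $V/K$.}
By saturation, compute a set $Y$ of at most $n^2$ compositions of contexts from $E$ such that $\mu(Y)$ spans $\spn(N) = \spn(\mathcal{C})$. The matrix $(f(c[t]))_{c \in Y, t \in X}$ has rank $\dim V/K$. If this rank is zero, then $f = 0$ and we stop. Otherwise, select an invertible submatrix $H = (f(c_i[t_j]))_{i,j}$ of this size. A context $c$ acts on $V/K$ by the matrix $H^{-1} H_c$, where $H_c = (f(c_i[c[t_j]]))_{i,j}$. The trace of this matrix equals an integer $q$ if and only if
$$
\tr(\mathrm{adj}(H) \, H_c) = q \det H,
$$
which is one oracle query. So we can determine the trace if it lies in $\{-n, \ldots, n\}$. If it does not, then $\bar{\mathcal{C}}$ is not tame and we stop.

\medskip
\noindent
{\em Step 3: explicit matrices.}
From now on we identify contexts with the maps that they induce on $V/K$. Let $A = \spn(\bar N)$ and let $R$ be as in Section~\ref{sec-prel}. Use Step~2 to determine $\tr(yey')$ for all $y, y' \in Y$ and $e \in E \cup \{\square\}$. From the numbers $\tr(yy')$, select $b_1, \ldots, b_k \in Y$ that form a basis modulo $R$. Let $G_e = (\tr(b_i e b_j))_{i,j}$. Then $G_\square^{-1} G_e$ is the matrix of left multiplication by $e$ on $A/R$, and we have its entries in binary.

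These matrices generate a monoid isomorphic to the image of $\bar N$ in $A/R$. This monoid is completely reducible because $A/R$ is semisimple. By Lemma~\ref{lem-tame}, it is finite if and only if $\bar N$ is tame. Corollary~\ref{cor-main}(ii) decides this in polynomial time, which proves the upper bound.

\medskip

For the lower bound, take an arithmetic circuit whose output gate $o$ does not feed into any gate. For every gate $g$ we use a symbol $g$ and two coordinates $g$ and $g'$, with unit vectors $e_g$ and $e_{g'}$. An input gate $g$ with value $q$ becomes a leaf symbol with $\mu(g) = e_{g'} + q e_g$. For the other gates we set
\begin{align*}
\mu_g(u,v) &= u_{h'} v_{k'} \, e_{g'} + u_h v_k \, e_g && \text{if } g = h \times k, \\
\mu_g(u,v) &= u_{h'} v_{k'} \, e_{g'} + (u_h v_{k'} \pm u_{h'} v_k) \, e_g && \text{if } g = h \pm k.
\end{align*}
The tree obtained by unfolding the circuit at $g$ has the value $e_{g'} + \mathrm{val}(g) e_g$. All other trees over these symbols have the value $0$. We add one more symbol $\delta$ with $\mu_\delta(u,v) = 2 u_o v_o \, e_o$, and let $\gamma$ select the coordinate $o$. If $\mathrm{val}(o) = 0$, then $f = 0$. Otherwise, join $m+1$ copies of the unfolding at $o$ by $m$ symbols $\delta$. The resulting tree $t$ has size $\mathcal{O}(m)$ and satisfies $|f(t)| \ge 2^m$. So $f$ grows polynomially if and only if the circuit evaluates to zero.
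\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-cfg}.]
The empty word does not affect the answer, so we can bring $\mathcal{G}$ into Chomsky normal form. We build a tree automaton whose symbols are the productions. Its vectors are tuples $u = (u_A)_A$ with one $n \times n$ matrix for every nonterminal $A$. A production $A \to a$ is a leaf symbol whose vector has $\mu(a)$ at position $A$. A production $A \to BC$ maps $(u,v)$ to the tuple with $u_B v_C$ at position $A$. In both cases all other positions are zero.

A derivation tree for $A \Rightarrow^* w$ has size $2|w|-1$, and its value has $\mu(w)$ at position $A$ and zero elsewhere. All other trees have the value $0$. So the answer is positive if and only if the automaton grows polynomially for each of the $n^2$ vectors $\gamma$ that select an entry at the position of the start nonterminal. We can check this by Theorem~\ref{thm-trees}.
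\end{proof}

In this automaton, a derivation $A \Rightarrow^* uAv$ is a context that acts at position $A$ by $x \mapsto \mu(u)\,x\,\mu(v)$. These contexts are the matrix counterparts of the loops in \cite{LRZ22}.

\end{document}
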